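\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\0}{\mathbf 0}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Uniform metastability for a PDE with blow-up]{Metastability for a randomly perturbed PDE with blow-up, uniformly over all initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 35K57, 35B44, 60F10}
\keywords{stochastic partial differential equations, blow-up, metastability, large deviations}

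\begin{abstract}
We study the explosion time of $\p_tU=\p^2_{xx}U+U|U|^{p-1}+\ve\dot W$ on the unit interval, for every $p>1$. We prove a metastability theorem which is uniform over the whole space of initial data. After a time of order $\log(1/\ve)$, either the system has exploded or its remaining lifetime is asymptotically exponential, with a mean that does not depend on the datum. The unconditional exponential law holds uniformly over the data in the domain of attraction of zero at distance at least $\delta_\ve$ from its boundary if and only if $\delta_\ve/\ve\to\infty$. For data on the boundary we find the limit law of the explosion time. We also obtain its exact large deviation rates for every datum, including those which blow up through both sides.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the explosion time $\tau^u_\ve$ of the solution $U^{u,\ve}$ to
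\begin{equation}\label{SPDE}
\left\{\begin{array}{ll}
\p_tU=\p^2_{xx}U+g(U)+\ve\dot W & \quad t>0,\ 0<x<1,\\
U(t,0)=U(t,1)=0 & \quad t>0,\\
U(0,x)=u(x).
\end{array}\right.
\end{equation}
Here $g(y)=y|y|^{p-1}$ with $p>1$, $\dot W$ is space-time white noise and $\ve$ is small. When $\ve=0$ there are three kinds of initial data. Those in a set $\D_\0$ are attracted to $\0$, those in a set $\D_e$ blow up at a finite time $\tau^u$, and those in the remaining set $\W$ converge to a saddle point.

Groisman, Saglietti and Saintier \cite{GSS} showed that the noise makes $\0$ metastable. They assume $1<p<5$ and take $u$ in a fixed bounded subset of $\D_\0$ at a positive distance from $\p\D_\0$. They prove that $\tau^u_\ve/\beta_\ve$ is then asymptotically exponential, for a scale $\beta_\ve=e^{(\Delta+o(1))/\ve^2}$, and that time averages stay near $\0$ until the explosion. They also prove that $\tau^u_\ve\to\tau^u$ for those $u\in\D_e$ whose deterministic solution stays bounded from one side.

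These results are not uniform over large data or over data close to $\p\D_\0$. They do not cover $\W$ or two-sided blow-up. Our aim is to remove all restrictions on the initial datum. For every $p>1$ we establish the following picture.
\begin{enumerate}
\item[i.] \emph{Sorting.} Within a time of order $\log(1/\ve)$ the system either explodes or reaches a neighborhood of $\0$. This is uniform over all initial data, however large.
\item[ii.] \emph{Loss of memory.} In the second case the explosion time is exponential of mean $\beta_\ve$, up to an exponentially small error.
\item[iii.] \emph{Threshold.} A datum in $\D_\0$ falls into the second case as soon as its distance to $\p\D_\0$ is much larger than $\ve$, and this scale is optimal. For a fixed datum, the probability of the second case tends to $1$ on $\D_\0$, to $\frac12$ on the stable manifolds of the two lowest saddles, and to $0$ everywhere else.
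\end{enumerate}

The pathwise approach to metastability goes back to \cite{CGOV}. For the double-well potential in infinite dimensions it was carried out in \cite{B,MOS}, using the large deviations of \cite{FJL}. Sharp prefactors for such models are obtained in \cite{Ba,BG,BD}. We do not address the prefactor of $\beta_\ve$, nor the location of the exit from $\D_\0$. The escape of a finite-dimensional diffusion from a saddle is described by Day \cite{D} and Bakhtin \cite{Bk}, and our treatment of $\W$ follows their scheme.

The main difficulty is the lack of compactness. The drift pushes outwards, $\D_\0$ is unbounded, and there are saddles of arbitrarily large norm. Localization in a bounded domain, as in \cite{GSS}, therefore gives no uniform statement. We use instead a pointwise inequality: wherever a solution is not small, its derivative with respect to a positive shift of the datum is exponentially large in time and superlinear in the solution itself. The inequality follows from the maximum principle, with constants independent of the solution. Comparing a solution with a convex function of itself is an idea from Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR}, who use it for nonnegative solutions of deterministic problems. For two-sided blow-up we adapt the weighted energy method of Giga and Kohn \cite{GK} to rough perturbations. That a uniform blow-up rate yields continuity of the blow-up time is a known principle, see \cite{AFPR}.

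Section \ref{defr} contains the definitions and the statements. The pointwise inequality is proved in Section \ref{deter}. Section \ref{explo} deals with finite time scales and Section \ref{escape} with the escape from a neighborhood of $\0$. The uniform results are proved in Section \ref{final}, and data in $\W$ are treated in Section \ref{separ}. Standard tools are collected in an appendix.

\section{Definitions and results}\label{defr}

\subsection{The deterministic PDE}
Let $X$ be the space of continuous functions on $[0,1]$ vanishing at both ends, with the supremum norm $\|\cdot\|$. Let $B_r$ be its closed ball of radius $r$ around $\0$. We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2(0,1)$, $H_t$ for the Dirichlet heat semigroup, and
$$
\kappa=\frac1{p-1},\qquad \cL=\p_t-\p_{xx}^2,\qquad S(v)=\int_0^1\Big(\frac12|v'|^2-\frac{|v|^{p+1}}{p+1}\Big).
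$$
Let $U^u$ be the solution of \eqref{SPDE} with $\ve=0$ and $\tau^u\in(0,\infty]$ its explosion time. We use the following facts, see \cite{CE1,CE2} and \cite[Section 3]{GSS}.
\begin{enumerate}
\item[(F1)] The nonzero equilibria are $z^{(n)}$, $n\in\mathbb Z\setminus\{0\}$, with $z^{(-n)}=-z^{(n)}$. Only $z=z^{(1)}$ is nonnegative. The function $z^{(n)}$ consists of $|n|$ rescaled copies of $z$ with alternating signs, each of height $|n|^{2\kappa}\|z\|$.
\item[(F2)] If $\tau^u=\infty$ then $U^u(t)$ converges in $X$ to an equilibrium. We denote by $\D_\0$ and $\W^n$ the sets of data attracted to $\0$ and to $z^{(n)}$, and put $\W=\bigcup_n\W^n$ and $\D_e=\{u:\tau^u<\infty\}$.
\item[(F3)] $\D_\0$ is open, $\theta z\in\D_\0$ for $0\le\theta<1$, and $\theta z\in\D_e$ for $\theta>1$.
\end{enumerate}

\subsection{Definition of solution for the SPDE}
Let $\X$ be the space of continuous paths $V:[0,\infty)\to X$ with $V(0)=\0$, with the topology of locally uniform convergence. Put
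$$
\|V\|_{[0,t]}=\sup_{s\le t}\|V(s)\|,\qquad \|V\|_*=\sup_{t>0}t^{-1/5}\|V(t)\|.
$$
For $u\in X$ and $V\in\X$ let $U[u,V]$ be the maximal solution of
$$
U(t)=H_tu+\int_0^tH_{t-s}g(U(s))\,ds+V(t),
$$
and let $T(u,V)\in(0,\infty]$ be its explosion time. The function $Z[u,V]=U[u,V]-V$ solves
\begin{equation}\label{Z}
\cL Z=g(Z+V),\qquad Z(0)=u.
\end{equation}
All equations carry Dirichlet boundary conditions. From time $s$ on, the solution is $U[U(s),\Theta_sV]$, where $\Theta_sV(t)=V(s+t)-H_tV(s)$.

With $Y(t)=\int_0^tH_{t-s}\,dW(s)$, we set $U^{u,\ve}=U[u,\ve Y]$ and $\tau^u_\ve=T(u,\ve Y)$. This is the solution up to an explosion time used in \cite{GSS}, and it is a strong Markov process. Under its law $P_u$ we drop the superscript $u$.

A \emph{control} is a function $f\in L^2(\R^+\times[0,1])$. Its \emph{cost} is $I(f)=\frac12\|f\|_{L^2}^2$. We put $V_f(t)=\int_0^tH_{t-s}f(s)\,ds$, so that $U[u,V_f]$ solves $\cL U=g(U)+f$. The map $f\mapsto V_f$ sends weakly convergent sequences to convergent ones.

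\subsection{Gaussian estimates}
The following facts are standard, see \cite{DZ}. The field $Y$ is locally H\"older continuous, of any order below $\frac14$ in time, and $\Theta_sY$ has the law of $Y$. By Gaussian concentration, uniformly in $j,y\ge0$,
\begin{equation}\label{gauss}
P\Big(\sup_{j\le t\le j+1}\|Y(t)\|>y\Big)\le Ce^{-cy^2},\qquad P(\|Y\|_*>y)\le Ce^{-cy^2}.
\end{equation}
On each bounded time interval, $\ve Y$ satisfies Schilder's large deviation principle with speed $\ve^{-2}$. Its rate function is the cost of $f$ at $V_f$, and is infinite at all other paths. Finally, let $f_0(t,x)=\sqrt2\,\mathbf 1_{[0,1]}(t)\sin\pi x$. Then
\begin{equation}\label{split}
Y=Y'+\xi V_{f_0},
\end{equation}
where $\xi=\int f_0\,dW$ is a standard normal variable independent of $Y'$.

\subsection{Main results}
Throughout, $p>1$ is arbitrary and $\ve$ is sufficiently small. As in \cite{GSS}, let
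$$
\Delta=2S(z),\qquad \beta_\ve=\inf\{t\ge0:P_\0(\tau_\ve>t)\le e^{-1}\}.
$$
We also define the survival probability $q_\ve(u)=P_u(\tau_\ve>\ve^{-2})$. Our first result has no hypothesis on the initial datum.

\begin{theorem}\label{thm1}
We have $\lim_{\ve\to0}\ve^2\log\beta_\ve=\Delta$. There exist $C,c>0$, depending only on $p$, such that for all $0\le s\le\ve^{-2}$
\begin{equation}\label{main}
\sup_{u\in X}\ \sup_{t\ge0}\big|P_u(\tau_\ve>s+t\beta_\ve)-P_u(\tau_\ve>s)\,e^{-t}\big|\le C\ve^{-1}e^{-cs}.
\end{equation}
Moreover, $\sup_{u\in X}|E_u[(\tau_\ve/\beta_\ve)^k]-k!\,q_\ve(u)|\to0$ for every integer $k\ge1$.
\end{theorem}

Thus $\tau^u_\ve/\beta_\ve$ is asymptotically a mixture of an atom at zero and an exponential variable, and it depends on $u$ only through the weight $q_\ve(u)$. The next result says when the atom is absent. Let $d(u)=\operatorname{dist}(u,X\setminus\D_\0)$, which for $u\in\D_\0$ is the distance to $\p\D_\0$.

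\begin{theorem}\label{thm2}
There exist $C,c>0$, depending only on $p$, such that for every $u\in X$
\begin{equation}\label{upper}
\sup_{t\ge0}\big|P_u(\tau_\ve>t\beta_\ve)-e^{-t}\big|\le C\exp\Big(-c\,\frac{(d(u)\wedge1)^2}{\ve^2}\Big).
\end{equation}
Conversely, for each $R>0$ there exist $C_R,\ve_R>0$ such that for $u\in B_R$ and $\ve<\ve_R$
\begin{equation}\label{lower}
P_u\big(\tau_\ve\le C\log(1/\ve)\big)\ge\exp\Big(-C_R\Big(1+\frac{d(u)^2}{\ve^2}\Big)\Big).
\end{equation}
Consequently, $\tau_\ve/\beta_\ve$ converges to the exponential law uniformly on $\{u:d(u)\ge\delta_\ve\}$ if and only if $\delta_\ve/\ve\to\infty$. Along a bounded family of data $(u_\ve)$, it does so if and only if $d(u_\ve)/\ve\to\infty$.
\end{theorem}

The stability of time averages also holds on the whole space.

\begin{theorem}\label{thm3}
Let $R_\ve=\ve^{-3}$. For every bounded continuous $\Phi:X\to\R$ and $\delta>0$,
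$$
\lim_{\ve\to0}\ \sup_{u\in X}P_u\Big(\sup_{0\le t<\tau_\ve-R_\ve}\Big|\frac1{R_\ve}\int_t^{t+R_\ve}\Phi(U^\ve(s))\,ds-\Phi(\0)\Big|>\delta\Big)=0,
$$
where an empty supremum is zero.
\end{theorem}

We next describe the critical window around $\W$. Let $\lambda_n$ be the largest Dirichlet eigenvalue of $\p^2_{xx}+g'(z^{(n)})$ and $\phi_n$ its positive eigenfunction with $\|\phi_n\|_2=1$. We show in Section \ref{separ} that $\lambda_n>0$ and that the deterministic equation has unique maximal solutions $\Gamma_n^\pm$, defined on $(-\infty,T_n^\pm)$, such that
\begin{equation}\label{Gamma}
\Gamma_n^\pm(s)=z^{(n)}\pm e^{\lambda_ns}\phi_n+o(e^{\lambda_ns})\qquad\text{as }s\to-\infty.
\end{equation}
All the times $T_n^\pm$ are finite, except for $T_1^-=T_{-1}^+=+\infty$.

\begin{theorem}\label{thm4}
Let $u\in\W^n$. There exist a centered Gaussian variable $\mathcal G_u$ of positive variance and a linear functional $\ell_u$ on $X$ with the following property. For every $v\in X$, writing $\cN=\ell_u(v)+\mathcal G_u$, almost surely
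$$
\lim_{\ve\to0}\Big(\tau_\ve^{u+\ve v}-\frac1{\lambda_n}\log\frac1\ve\Big)=T_n^{\sgn\cN}-\frac1{\lambda_n}\log|\cN|.
$$
Furthermore, $q_\ve(u+\ve v)$ tends to $P(n\cN<0)$ if $|n|=1$, and to $0$ if $|n|\ge2$.
\end{theorem}

In particular, the waiting time of order $\log(1/\ve)$ in \eqref{main} cannot be shortened. Our last result removes the one-sidedness assumption from the continuity theorem of \cite{GSS} and identifies the exponential rates. For $t\in(0,\infty)$ let
$$
J_u(t)=\inf\{I(f):T(u,V_f)=t\}.
$$

\begin{theorem}\label{thm5}
Given $R,\delta>0$ there exists $c>0$ such that $P_u(|\tau_\ve-\tau^u|>\delta)\le e^{-c/\ve^2}$ for all $u\in B_R$ with $\tau^u\le R$. For every $u\in X$, the function $J_u$ is finite, continuous and positive away from $\tau^u$, and
\begin{align*}
\lim_{\ve\to0}\ve^2\log P_u(\tau_\ve\le t)&=-J_u(t)\qquad\text{if }0<t<\tau^u,\\
\lim_{\ve\to0}\ve^2\log P_u(\tau_\ve\ge t)&=-J_u(t)\qquad\text{if }\tau^u<t<\infty.
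\end{align*}
\end{theorem}

Together, these theorems give for every $u\in X$ and $t>0$
$$
\lim_{\ve\to0}P_u(\tau_\ve>t\beta_\ve)=
\begin{cases}
e^{-t}&\text{if }u\in\D_\0,\\
\frac12e^{-t}&\text{if }u\in\W^1\cup\W^{-1},\\
0&\text{otherwise.}
\end{cases}
$$

\section{Uniform instability away from the origin}\label{deter}

This section is deterministic. We fix
$$
\gamma=p-1+\frac1p,\qquad \vartheta=\frac{p-\gamma}3,\qquad K=\frac{2p}\vartheta,
$$
so that $\max\{1,p-1\}<\gamma<p$ and $K>6$. Let $\rho\in(0,1)$ be any number with $g'((1+K)\rho)\le\frac13$. \emph{The constants in this section depend only on $p$ and $\rho$.} Choose $c_\rho\in(0,\rho)$ so small that
\begin{equation}\label{small}
\gamma|y+v|^p\le(\gamma+\vartheta)|y|^p,\quad g'(y+v)\ge(p-\vartheta)|y|^{p-1}\qquad\text{if }|y|\ge\tfrac\rho4,\ |v|\le c_\rho.
\end{equation}
We call $V\in\X$ \emph{admissible} on $[0,t]$ if it is H\"older continuous on $[0,t]\times[0,1]$ and $\|V\|_{[0,t]}\le c_\rho$. H\"older continuity only serves to make the solutions below classical in the interior.

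Near the boundary we use, for $N\ge1$ and $0<t\le1$,
$$
b_N(t,x)=3-e^{-Nx/\sqrt t}-e^{-N(1-x)/\sqrt t},\qquad \Sigma_N=\{(t,x):x\wedge(1-x)\le\sqrt t/N\}.
$$
With $y=Nx/\sqrt t$ we have $t\cL(-e^{-y})=(N^2-y/2)e^{-y}$. Hence
\begin{equation}\label{bN}
1\le b_N\le3,\qquad t\,\cL b_N\ge\tfrac13N^2\mathbf 1_{\Sigma_N}-1.
\end{equation}
For $\alpha\in\{\frac1{10},\frac12\}$ let $\chi_\alpha(x)=(\sin\pi x)^{2\alpha}$. A Brownian motion stays within $\sqrt t/(2N)$ of its starting point up to time $t$ with a positive probability depending only on $N$. It follows that, for some $c_N>0$,
\begin{equation}\label{chi}
H_t\chi_\alpha(x)\ge c_Nt^\alpha\qquad\text{if }t\le1\text{ and }(t,x)\notin\Sigma_N.
\end{equation}

The following inequality is the basis of all our uniform results.

\begin{prop}\label{key}
There exist $C,\mu>0$ with the following property. Let $u\in X$, let $V$ be admissible on $[0,t_*]$ with $t_*<T(u,V)$, and put $Z=Z[u,V]$ and $Q=g'(Z+V)$. Let $\omega$ solve $\cL\omega=Q\omega$, $\omega(0)=\chi_\alpha$. Then on $(0,t_*]\times[0,1]$
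\begin{equation}\label{keyineq}
|Z|^\gamma\le
\begin{cases}
t^{-\kappa\gamma}(\rho^\gamma+Ct^{-\alpha}\omega)&\text{if }t\le1,\\
\rho^\gamma+Ce^{-\mu t}\omega&\text{if }t\ge1.
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
We show that $|Z|^\gamma<b+a\omega$ for suitable functions $a(t)>0$ and $b(t,x)\ge\rho^\gamma/4$. This holds at $x=0$ and $x=1$. At a first point of equality we would have $\cL(b+a\omega-|Z|^\gamma)\le0$ and $|Z|\ge\rho/4$. By convexity, $\cL|Z|^\gamma\le\gamma|Z|^{\gamma-1}|Z+V|^p$ there. So \eqref{small} would give
\begin{equation}\label{touch}
\cL b+a'\omega+|Z|^{p-1}(\vartheta a\omega-pb)\le0,\qquad |Z|^\gamma=b+a\omega.
\end{equation}
It suffices to rule this out.

For $t\le1$ take $b=\frac14\rho^\gamma t^{-\kappa\gamma}b_N$ and $a=a_0t^{-\kappa\gamma-\alpha}$. The strict inequality holds for small $t$, because $Z$ is bounded. Put $\hat b=\frac14\rho^\gamma b_N\in(0,1)$ and $y=a_0t^{-\alpha}\omega$. Multiplying \eqref{touch} by $t^{\kappa\gamma+1}$ and using \eqref{bN}, we get
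$$
\tfrac1{12}\rho^\gamma N^2\mathbf 1_{\Sigma_N}+\Big[(\hat b+y)^{(p-1)/\gamma}(\vartheta y-p)-(\kappa\gamma+1)(1+y)\Big]\le0.
$$
There is $M=M(p)$ such that the bracket is at least $-M$ for all $y\ge0$ and is positive for $y\ge M$. Choose $N$ with $\rho^\gamma N^2>12M$, which excludes the points of $\Sigma_N$. Since $Q\ge0$, we have $\omega\ge H_t\chi_\alpha$. By \eqref{chi}, the choice $a_0=M/c_N$ excludes the other points.

For $t\ge1$ take $b=\rho^\gamma\cos(x-\frac12)$ and $a=a_0e^{-\mu(t-1)}$. The strict inequality holds at $t=1$, since $\cos\frac12>\frac34$. With $y=a\omega$, \eqref{touch} becomes
$$
b-\mu y+|Z|^{p-1}(\vartheta y-pb)\le0.
$$
If $y\le Kb$ then $|Z|\le(1+K)\rho$, and the left side is at least $b(\frac23-\mu K)$. If $y>Kb$ then it is at least $b+y(\frac\vartheta2(\rho/4)^{p-1}-\mu)$. Both quantities are positive for $\mu$ small.
\end{proof}

As a first consequence, a solution is small whenever two nearby solutions, one on each side of it, have not exploded.

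\begin{cor}\label{squeeze}
There exists $L>0$ such that the following holds for all $u\in X$, $t\ge1$ and $V$ admissible on $[0,t]$. If $\delta\ge Le^{-\mu t}$ and $T(u\pm\delta\sin\pi x,V)>t$ for both signs, then $T(u,V)>t$ and $\|U[u,V](t)\|\le3\rho$.
\end{cor}

\begin{proof}
By comparison, $Z[u+s\chi_{1/2},V]$ exists on $[0,t]$ for $|s|\le\delta$. Let $y(s)$ be its value at a given point $(t,x)$. Then $y'(s)$ is the corresponding value of $\omega$, so \eqref{keyineq} gives
$$
y'\ge C^{-1}e^{\mu t}(|y|^\gamma-\rho^\gamma)\qquad\text{on }[-\delta,\delta].
$$
If $y(0)>2\rho$, integration over $[0,\delta]$ gives $\delta<Ce^{-\mu t}\int_{2\rho}^\infty(y^\gamma-\rho^\gamma)^{-1}dy$. The integral is finite, so this is impossible for $L$ large. The case $y(0)<-2\rho$ is excluded in the same way on $[-\delta,0]$. Finally, $\|V(t)\|\le\rho$.
\end{proof}

The second consequence is that the effect of the noise is dominated by a shift of the datum.

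\begin{lemma}\label{response}
In the setting of Proposition \ref{key} take $\alpha=\frac1{10}$. Let $\tilde V$ be locally H\"older continuous with $\|\tilde V\|_*\le h$, and let $\zeta$ solve $\cL\zeta=Q(\zeta+\tilde V)$, $\zeta(0)=\0$. Then, after increasing $L$,
$$
|\zeta|\le h(L\omega+4t^{1/5})\qquad\text{on }[0,t_*]\times[0,1].
$$
\end{lemma}

\begin{proof}
We may take $h=1$. Since $p-1<\gamma$, \eqref{keyineq} yields
$$
Q\le C_1t^{-1}(1+t^{-\alpha}\omega)\quad\text{if }t\le1,\qquad Q\le\tfrac12+C_1e^{-\mu t}\omega\quad\text{if }t\ge1.
$$
For the second bound, note that $Q\le g'(3\rho)$ where $|Z|\le2\rho$, and that $Q\le C(|Z|^\gamma-\rho^\gamma)$ elsewhere. By the maximum principle, it suffices to find a suitable $k\ge0$ with $\cL k-Q(k+t^{1/5})\ge0$.

For $t\le1$ let $k=t^{2\alpha}b_N+Mt^\alpha\omega$, with new constants $N$ and $M$, and put $y=t^{-\alpha}\omega$. Then
$$
t^{1-2\alpha}\big(\cL k-Q(k+t^{1/5})\big)\ge\tfrac13N^2\mathbf 1_{\Sigma_N}-1+M\alpha y-4C_1(1+y).
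$$
Since $y\ge c_N$ outside $\Sigma_N$, this is nonnegative if we choose first $N$ and then $M$ large.

For $t\ge1$ let $k=4t^{1/5}\cos(x-\frac12)+m(t)\omega$, where $m(t)=M+5C_1\int_1^ts^{1/5}e^{-\mu s}ds$. At $t=1$ this function dominates the previous one, and
$$
\cL k-Q(k+t^{1/5})\ge t^{1/5}\big(2\cos(x-\tfrac12)-\tfrac12\big)+\big(m'-5C_1t^{1/5}e^{-\mu t}\big)\omega\ge0.
$$
As $m$ is bounded, the lemma follows.
\end{proof}

From now on we write $\chi=\chi_{1/10}$ and $t_\delta=\mu^{-1}\log(2L/\delta)$.

\begin{prop}\label{sandwich}
There exists $\delta_0>0$ such that the following holds for all $u\in X$ and $0<\delta\le\delta_0$. Let $V,V'$ be locally H\"older continuous with $\|V\|_*+\|V'\|_*\le\delta/(2L)$. If $T(u\pm\delta\chi,V)>t_\delta$ for both signs, then
$$
T(u,V')>t_\delta\qquad\text{and}\qquad\|U[u,V'](t_\delta)\|\le3\rho.
$$
\end{prop}

\begin{proof}
For $\delta_0$ small we have $t_\delta\ge1$, and all convex combinations of $V$ and $V'$ are admissible on $[0,t_\delta]$. Consider
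$$
Z^{s,r}=Z[u+s\chi,(1-r)V+rV'],\qquad 0\le r\le1,\quad|s|\le\delta(1-r/2).
$$
By lower semicontinuity, the explosion times of this family attain a minimum $T_*$. Suppose that $T_*\le t_\delta$. Before $T_*$ we have $\p_sZ^{s,r}=\omega$ and $\p_rZ^{s,r}=\zeta$, with $\tilde V=V'-V$. Lemma \ref{response} with $h=\delta/(2L)$ gives
$$
|\p_rZ^{s,r}|\le\tfrac\delta2\,\p_sZ^{s,r}+4ht^{1/5}.
$$
We integrate along the segments joining $(s,r)$ to $(s\pm\delta r/2,0)$ and use comparison. This yields
$$
Z^{-\delta,0}-4ht^{1/5}\le Z^{s,r}\le Z^{\delta,0}+4ht^{1/5}\qquad\text{for }t<T_*.
$$
By hypothesis both sides are bounded on $[0,t_\delta]$. So no member of the family explodes at $T_*$, a contradiction.

Hence $T(u\pm\frac\delta2\chi,V')>t_\delta$. Since $\chi\ge\sin\pi x$ and $\delta/2=Le^{-\mu t_\delta}$, comparison and Corollary \ref{squeeze} finish the proof.
\end{proof}

\section{Asymptotic behavior of $\tau^u_\ve$ on finite time scales}\label{explo}

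We first show that the blow-up rate is stable under perturbations which are merely continuous.

\begin{prop}\label{rate}
For each $R\ge1$ there exist $A,h>0$ such that, if $\|u\|\le R$, $\|f\|_{L^2}\le R$ and $\|V-V_f\|_{[0,R]}\le h$, then
$$
\|U[u,V](t)\|\le A(T'-t)^{-\kappa}\qquad\text{whenever }0\le t<T'<T(u,V)\wedge R.
$$
\end{prop}

\begin{proof}
Constants depend only on $p$ and $R$, and $h\le1$. The function $\varphi=U[u,V]-(V-V_f)$ solves
$$
\cL\varphi=g(\varphi)+F,\qquad|F|\le|f|+Ch(1+|\varphi|^{p-1}).
$$
By local theory there is $t_0>0$ such that $4t_0<T(u,V)\wedge R$, $\|\varphi\|\le C$ on $[0,4t_0]$, and $\|\p_x\varphi(t_0)\|_2\le C$. For $4t_0\le T'<T(u,V)\wedge R$, both $\p_t\varphi$ and $\p^2_{xx}\varphi$ belong to $L^2([t_0,T']\times[0,1])$. The quantity
$$
M(T')=\max_{t\le T'}\,(T'-t)^\kappa\|\varphi(t)\|
$$
is continuous in $T'$, and $M(4t_0)\le C$. We claim that, for some $A_0\ge C$ independent of $h$,
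\begin{equation}\label{boot}
hM(T')^{p-1}\le1\quad\Longrightarrow\quad M(T')\le A_0.
\end{equation}
Given this, take $h=(A_0+1)^{1-p}$. Then $M$ never takes a value in $(A_0,A_0+1]$. So $M\le A_0$, and the proposition follows.

To prove \eqref{boot}, fix $x_0\in[0,1]$ and set
$$
\sigma=T'-t=e^{-s},\qquad x=x_0+y\sqrt\sigma,\qquad w=\sigma^\kappa\varphi,\qquad k=\sigma^{\kappa+1}F.
$$
Then $w_s=w_{yy}-\frac y2w_y-\kappa w+g(w)+k$ for $s\ge s_0=-\log(T'-t_0)$. Let $G(y)=(4\pi)^{-1/2}e^{-y^2/4}$, and let $|\cdot|_G$ be the norm of $L^2(G\,dy)$ on the rescaled interval. The hypothesis in \eqref{boot} gives $|k|\le\sigma^{\kappa+1}|f|+C\sigma^\kappa$, so
$$
\int_{s_0}^\infty|k|_G^2\,ds\le C+C\iint\sigma^{2\kappa+1/2}f^2\,dx\,dt\le C.
$$
Consider the energy of Giga and Kohn,
$$
\mathcal E(s)=\int\Big(\frac12w_y^2+\frac\kappa2w^2-\frac{|w|^{p+1}}{p+1}\Big)G\,dy.
$$
At the two moving endpoints $w_s=-\frac y2w_y$, so each of them contributes $-\frac14|y|w_y^2G\le0$ to $\mathcal E'$. Therefore
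$$
\mathcal E'\le-\int w_s(w_s-k)G\,dy\le-\tfrac12|w_s|_G^2+\tfrac12|k|_G^2.
$$
The integrated form of this inequality extends from smooth functions to $\varphi$ by density. We have $\mathcal E(s_0)\le C$. Since $\varphi$ is bounded on $[0,T']$, we also have $w\to0$ uniformly as $s\to\infty$, whence $\liminf\mathcal E\ge0$. Thus $\mathcal E\le C$ and $\int_{s_0}^\infty|w_s|_G^2\,ds\le C$.

Put $D=1+|w_s|_G+|k|_G$ and $\Lambda=\int|w|^{p+1}G\,dy$. Testing the equation with $wG$ gives, for almost every $s$,
$$
\frac{p-1}{p+1}\Lambda=2\mathcal E+\int w(w_s-k)G\,dy\le C+\Lambda^{1/(p+1)}D,\qquad\text{so}\qquad\Lambda^{p/(p+1)}\le CD.
$$

Now fix $t\in[3t_0,T')$, and let $\sigma=T'-t$ and $c=t_0/R$. Regarding $D$ as a function of the original time, we have $\int_{t-2c\sigma}^tD^2\le C\sigma$. Choose $t_1\in[t-2c\sigma,t-c\sigma]$ at which $\Lambda\le C$. For $t_1\le t'<t$, the kernel of $H_{t-t'}$ at $x_0$ has mass at most one. In the variable $y$ at time $t'$, it is bounded by $C(\sigma/(t-t'))^{1/2}G(y)\,dy$. With $\theta=\frac p{2(p+1)}\in(\frac14,\frac12)$, Jensen's inequality gives
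$$
H_{t-t_1}|\varphi(t_1)|(x_0)\le C\sigma^{-\kappa},\qquad
H_{t-t'}\big(|\varphi(t')|^p+|F(t')|\big)(x_0)\le C\sigma^{-\kappa-1}\Big(\frac\sigma{t-t'}\Big)^\theta D(t').
$$
Duhamel's formula on $[t_1,t]$ and the Cauchy--Schwarz inequality now yield $|\varphi(t,x_0)|\le C\sigma^{-\kappa}$. This proves \eqref{boot}.
\end{proof}

\begin{cor}\label{cont}
The map $T:X\times\X\to(0,\infty]$ is continuous at every point $(u,V_f)$.
\end{cor}

\begin{proof}
Lower semicontinuity is recalled in the appendix. Suppose that $(u_j,V_j)\to(u,V_f)$ and $T(u_j,V_j)>T'>T(u,V_f)$. By Proposition \ref{rate}, the solutions $U[u_j,V_j]$ are uniformly bounded on $[0,T(u,V_f)]$ for large $j$. Their limit $U[u,V_f]$ is then bounded up to its explosion time, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
Let $u\in B_R$, $\tau^u\le R$ and $\delta\le1$. Suppose that $\|V\|_{[0,R+2]}\le h'$ and that $T(u,V)$ and $T(u,0)$ differ by more than $\delta$. For $h'$ small, Proposition \ref{rate} shows that the longer-lived solution is bounded by $A\delta^{-\kappa}$ until the other one explodes. This contradicts the stability estimate of the appendix if $h'=h'(R,\delta)$ is small enough. The first assertion now follows from \eqref{gauss}.

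By Corollary \ref{cont} and weak compactness, $J_u$ is lower semicontinuous and its infimum is attained when finite. In particular $J_u(t)>0$ for $t\ne\tau^u$.

Suppose that $T(u,V_f)=t$, and let $\varphi=U[u,V_f]$. Run the piece of $\varphi$ over $[t/3,2t/3]$ at a constant speed $\theta>0$. This produces any prescribed explosion time in $(2t/3,\infty)$. The cost of the piece becomes
$$
\frac1{2\theta}\int_{t/3}^{2t/3}\|f+(\theta-1)\p_t\varphi\|_2^2,
$$
which is finite and continuous in $\theta$. So $J_u$ is upper semicontinuous. It is also finite, because arbitrarily small explosion times can be produced. Indeed, follow $U^u$ briefly, interpolate linearly to a large multiple of $\sin\pi x$, and then switch off the control.

Finally, suppose that $t$ lies between $\tau^u$ and $T(u,V_f)$. By Corollary \ref{cont}, $T(u,V_{\theta f})=t$ for some $\theta\in[0,1]$, so $I(f)\ge J_u(t)$. Let $\mathcal A$ be the set $\{V:T(u,V)\le t\}$ if $t<\tau^u$, and $\{V:T(u,V)\ge t\}$ if $t>\tau^u$. By Corollary \ref{cont}, each $V_f$ in the closure of $\mathcal A$ belongs to $\mathcal A$, and each $V_f$ satisfying the strict inequality is interior to $\mathcal A$. As $J_u$ is continuous, the infimum of the rate function is $J_u(t)$ over both the closure and the interior. Schilder's theorem gives the two limits.
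\end{proof}

\section{The escape from a neighborhood of $\0$}\label{escape}

We begin with the sorting property. By Corollary \ref{squeeze}, staying alive and away from $\0$ requires a very fine tuning of one Gaussian coordinate of the noise.

\begin{prop}\label{sort}
For each $r>0$ there exist $C,c>0$ such that for all $t\ge0$
$$
\sup_{u\in X}P_u\big(\tau_\ve>t,\ U^\ve(t)\notin B_r\big)\le C\ve^{-1}e^{-c(t\wedge\ve^{-2})}.
$$
\end{prop}

\begin{proof}
The bound is trivial for $t\le2$, and by the Markov property we may assume $t\le\ve^{-2}$. Apply Section \ref{deter} with $3\rho\le r$ and put $\delta=Le^{-\mu(t-1)}$. In \eqref{split} we have $\Theta_1V_{f_0}=0$ and $V_{f_0}(1)=c_1\sin\pi x$ with $c_1>0$. By \eqref{gauss}, the path $\ve\Theta_1Y'=\ve\Theta_1Y$ is admissible on $[0,t-1]$ outside an event of probability at most $C\ve^{-2}e^{-c/\ve^2}$. Fix $Y'$ outside this event.

Let $U^s=U[u,\ve Y'+sV_{f_0}]$ for $s\in\R$, and let $\mathcal I$ be the set of $s$ for which $U^s$ exists on $[0,t]$. By comparison, $\mathcal I$ is an interval, and
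$$
U^{s'}(1)-U^s(1)\ge c_1(s'-s)\sin\pi x\qquad\text{for }s<s'\text{ in }\mathcal I.
$$
Suppose that both $s\pm\delta/c_1$ belong to $\mathcal I$. Then the solutions with data $U^s(1)\pm\delta\sin\pi x$ and path $\ve\Theta_1Y'$ exist on $[0,t-1]$. Corollary \ref{squeeze} gives $U^s(t)\in B_r$.

Hence $\{s\in\mathcal I:U^s(t)\notin B_r\}$ has Lebesgue measure at most $2\delta/c_1$. The variable $\ve\xi$ is independent of $Y'$ and has density at most $\ve^{-1}$, so the result follows.
\end{proof}

Let $r_0>0$ be such that $g'(3r_0)\le\frac13$ and $B_{r_0}\subseteq\D_\0$. Write $F_\ve(t)=P_\0(\tau_\ve>t)$.

\begin{lemma}\label{memory}
For each $r\le r_0$ there exists $c>0$ such that for all $u\in B_r$:
\begin{enumerate}
\item[i.] with probability at least $1-e^{-c/\ve^2}$, $U^{u,\ve}$ stays in $B_{3r}$ up to time $\ve^{-2}+1$;
\item[ii.] $\sup_{t\ge0}|P_u(\tau_\ve>t)-F_\ve(t)|\le e^{-c/\ve^2}$.
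\end{enumerate}
\end{lemma}

\begin{proof}
We have $g(3r)\le r$. So, while $\|V(t)\|\le r$, the functions $\pm2r\cos(x-\frac12)$ are a supersolution and a subsolution of \eqref{Z}. Together with \eqref{gauss} this proves (i), and also (ii) for $t\le\ve^{-2}+1$.

Replace $g$ by a $1$-Lipschitz function which agrees with it on $[-3r,3r]$. The resulting solutions from $u$ and $\0$, driven by the same noise, are within $re^{-(\pi^2-1)t}$ of each other in $L^2$ at time $t$. Apply Lemma \ref{girsanov} on the interval $[\ve^{-2},\ve^{-2}+1]$. It shows that their laws at time $\ve^{-2}+1$ are within $C\ve^{-1}e^{-1/\ve^2}$ in total variation. By (i) and the Markov property, (ii) follows for the remaining $t$.
\end{proof}

\begin{prop}\label{beta}
We have $\lim_{\ve\to0}\ve^2\log\beta_\ve=\Delta$.
\end{prop}

\begin{proof}
\emph{Upper bound.} Let $a>\Delta$. We use the usual reversed orbit, as in \cite{FJL,GSS}. Go linearly in unit time from $\0$ to $U^{(1-\eta)z}(t_1)$. Follow this orbit backwards to $(1-\eta)z$, go linearly in unit time to $(1+\eta)z$, and switch off the control. The reversed piece costs $2S((1-\eta)z)-2S(U^{(1-\eta)z}(t_1))$. By (F3) and parabolic regularity, $U^{(1-\eta)z}(t_1)\to\0$ in $H^2$ as $t_1\to\infty$. So, for $\eta$ small and then $t_1$ large, we obtain a control $f$ with $I(f)<a$ and $T(\0,V_f)<\infty$.

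By Corollary \ref{cont} and Schilder's theorem, there are $r,R>0$ such that $P_u(\tau_\ve\le R)\ge e^{-a/\ve^2}$ for all $u\in B_r$. Proposition \ref{sort} then gives
$$
\inf_{u\in X}P_u(\tau_\ve\le\ve^{-2}+R)\ge\tfrac12e^{-a/\ve^2}.
$$
Iterating with the Markov property, we get $\limsup\ve^2\log\beta_\ve\le a$.

\emph{Lower bound.} We use the potential well of Payne and Sattinger \cite{PS}. Let $m=\|z'\|_2$. The best constant in the embedding $H^1_0\subset L^{p+1}$ is attained at a nonnegative function, a multiple of which is an equilibrium. By (F1) it is attained at $z$. Since $\int z^{p+1}=m^2$, we obtain
$$
\int_0^1|v|^{p+1}\le m^{1-p}\|v'\|_2^{p+1},\qquad S(v)\ge\Xi(\|v'\|_2),\qquad\text{where }\Xi(y)=\frac{y^2}2-\frac{m^{1-p}y^{p+1}}{p+1}.
$$
Note that $\Xi(m)=\Delta/2$. Fix $0<a<a'<\Delta$ and $m'<m$ with $\Xi(m')>a'/2$.

Let $u\in B_r$ and $I(f)\le a$. The path $\varphi(t)=U[u,V_f](t)-H_tu$ is continuous in $H_0^1$ and starts at $\0$. It solves $\cL\varphi=g(\varphi)+\tilde f$, with $\tilde f=f+g(\varphi+H_tu)-g(\varphi)$. Until $\|\p_x\varphi\|_2$ reaches $m'$, we have $\|\tilde f(t)-f(t)\|_2\le Cre^{-\pi^2t}$. So for $r$ small the cost of $\tilde f$ up to that time is at most $a'$. Moreover,
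$$
\frac d{dt}S(\varphi)=-\langle\p_t\varphi-\tilde f,\p_t\varphi\rangle\le\tfrac14\|\tilde f\|_2^2,
$$
so that $S(\varphi)\le a'/2$. Hence the level $m'$ is never reached, and
$$
\frac12\frac d{dt}\|\varphi\|_2^2\le-\big(1-(m'/m)^{p-1}\big)\|\p_x\varphi\|_2^2+\|\tilde f\|_2\|\varphi\|_2.
$$
It follows that $\int_0^\infty\|\p_x\varphi\|_2^2\,dt\le C$. Thus $U[u,V_f]$ is uniformly bounded and visits $B_{r/2}$ during $[1,R]$, for some $R$ independent of $u$ and $f$.

By stability there is $\eta>0$ such that $U[u,V]$ exists on $[0,R]$ and visits $B_r$ during $[1,R]$, whenever $V$ is within $\eta$ of $\{V_f:I(f)\le a\}$ on $[0,R]$. By Schilder's theorem, $\ve Y$ fails this condition with probability at most $e^{-(a+o(1))/\ve^2}$. The strong Markov property gives $P_\0(\tau_\ve\le j)\le je^{-(a+o(1))/\ve^2}$ for all integers $j\ge1$. Hence $\liminf\ve^2\log\beta_\ve\ge a$.
\end{proof}

\section{Asymptotic behavior of $\tau^u_\ve$ for arbitrary $u$}\label{final}

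\begin{proof}[Proof of Theorem \ref{thm1}]
The first assertion is Proposition \ref{beta}. By the Markov property and Lemma \ref{memory}(ii), for all $u\in X$ and $s,t\ge0$,
\begin{equation}\label{factor}
|P_u(\tau_\ve>s+t)-P_u(\tau_\ve>s)F_\ve(t)|\le P_u(\tau_\ve>s,\ U^\ve(s)\notin B_{r_0})+e^{-c/\ve^2}.
\end{equation}
For $u=\0$ the right side is exponentially small, uniformly in $s$. This follows from Proposition \ref{sort} if $s\ge\ve^{-2}$, and from Lemma \ref{memory}(i) with $r=r_0/3$ otherwise. So, with $\eta=e^{-c/\ve^2}$ and a smaller $c$,
$$
|F_\ve(s+t)-F_\ve(s)F_\ve(t)|\le\eta\quad\text{for all }s,t\ge0,\qquad F_\ve(1)\ge1-\eta.
$$
Since $F_\ve(\beta_\ve)\le e^{-1}<F_\ve(\beta_\ve-1)$, we get $|F_\ve(\beta_\ve)-e^{-1}|\le2\eta$.

Let $N=\lceil\eta^{-1/3}\rceil$. By induction, $|F_\ve(j\beta_\ve/N)-F_\ve(\beta_\ve/N)^j|\le j\eta$. The case $j=N$ gives $F_\ve(\beta_\ve/N)^N=e^{-1}+O(N\eta)$. Therefore $F_\ve(j\beta_\ve/N)=e^{-j/N}+O(1/N)$ for all $j\le N^2$. As $F_\ve$ is monotone,
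\begin{equation}\label{expo}
\sup_{t\ge0}|F_\ve(t\beta_\ve)-e^{-t}|\le C\eta^{1/3}.
\end{equation}
Now \eqref{main} follows from \eqref{factor}, \eqref{expo} and Proposition \ref{sort}.

Taking $s=\ve^{-2}=o(\beta_\ve)$ in \eqref{main}, we see that $P_u(\tau_\ve>t\beta_\ve)-q_\ve(u)e^{-t}\to0$ uniformly in $u$, for each $t>0$. In particular $\sup_uP_u(\tau_\ve>\beta_\ve)\le\frac12$. By the Markov property, $\sup_uP_u(\tau_\ve>j\beta_\ve)\le2^{-j}$. Dominated convergence gives the statement on moments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We apply Section \ref{deter} with $3\rho\le r_0$.

Let $\delta=\min\{d(u)/2,\delta_0\}$. To prove \eqref{upper} we may assume $\delta\ge\ve$, since otherwise it holds with a large $C$. Both data $u\pm\delta\chi$ lie in $\D_\0$. Apply Proposition \ref{sandwich} with $V=0$ and $V'=\ve Y$. By \eqref{gauss},
$$
P_u\big(\tau_\ve>t_\delta,\ U^\ve(t_\delta)\in B_{r_0}\big)\ge P\big(\ve\|Y\|_*\le\delta/(2L)\big)\ge1-Ce^{-c\delta^2/\ve^2}.
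$$
By Proposition \ref{beta}, $t_\delta/\beta_\ve\le e^{-c/\ve^2}$. The Markov property at time $t_\delta$, Lemma \ref{memory}(ii) and \eqref{expo} now give \eqref{upper}.

For \eqref{lower}, let $u\in B_R$ and choose $\tilde u\notin\D_\0$ with $\|u-\tilde u\|\le d(u)+\ve$. Fix $y_0$ with $P(\|Y\|_*\le y_0)\ge\frac12$, and now let $\delta=2Ly_0\ve$, so that $t_\delta\le C\log(1/\ve)$. On the event $\{\|Y\|_*\le y_0\}$, at least one of the two solutions started at $\tilde u\pm\delta\chi$ explodes by time $t_\delta$. Otherwise Proposition \ref{sandwich}, with $V=\ve Y$ and $V'=0$, would give $U^{\tilde u}(t_\delta)\in B_{r_0}\subseteq\D_\0$. So one of these two data, call it $v$, satisfies
$$
P_v(\tau_\ve\le t_\delta)\ge\tfrac14,\qquad\|u-v\|\le d(u)+C\ve.
$$

Since $d(u)\le R+\|z\|$, we have $\|v\|\le R'$ for some $R'=R'(R)$. Let $\mathcal A$ be the set of paths which stay in $B_{R'+1}$ on $[0,t_0]$. Choose $t_0=t_0(R)\le1$ so that $P_v(\mathcal A)\ge\frac78$ for small $\ve$. With $\psi(w)=P_w(\tau_\ve\le t_\delta-t_0)$, we then have $E_v[\mathbf 1_{\mathcal A}\,\psi(U^\ve(t_0))]\ge\frac18$.

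Apply Lemma \ref{girsanov} to a Lipschitz function $\bar g$ with $\bar g(y)=g(y)$ for $|y|\le R+2R'+1$. If $\bar U^u+k\in\mathcal A$, then $\bar U^u$ coincides with $U^{u,\ve}$ on $[0,t_0]$. Since $k(t_0)=\0$ and $\psi^2\le\psi$, the Cauchy--Schwarz inequality gives
$$
\tfrac1{64}\le\exp\big(C_R\|u-v\|^2/\ve^2\big)\,P_u(\tau_\ve\le t_\delta).
$$
This proves \eqref{lower}.

The two equivalences follow, because $\log(1/\ve)=o(\beta_\ve)$. For the necessity in the first one, note that $d$ takes all small positive values on the segment from $\0$ to $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Choose $r$ such that $|\Phi-\Phi(\0)|\le\delta/2$ on $B_r$. Let $O_j$ be the Lebesgue measure of the set of $t\in[jR_\ve,(j+2)R_\ve]$ with $t<\tau_\ve$ and $U^\ve(t)\notin B_r$. By Proposition \ref{sort}, $\sup_uE_uO_0\le\theta:=C\log(1/\ve)$. The Markov property gives $E_uO_j^k\le k!\,\theta^k$ for all $u,j,k$ (Khas'minskii's lemma). Hence
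$$
P_u(O_j>\delta'R_\ve)\le2e^{-\delta'R_\ve/(2\theta)}.
$$
For a suitable $\delta'=\delta'(\delta,\Phi)>0$, the event in the theorem forces $O_j>\delta'R_\ve$ for some integer $j\le\tau_\ve$. Its probability is therefore at most
$$
P_u\big(\tau_\ve>e^{(\Delta+1)/\ve^2}\big)+2\big(1+e^{(\Delta+1)/\ve^2}\big)e^{-\delta'R_\ve/(2\theta)}.
$$
Both terms tend to zero uniformly in $u$, the first one by Theorem \ref{thm1}.
\end{proof}

\section{Asymptotic behavior of $\tau^u_\ve$ for $u\in\W$}\label{separ}

Fix $n\neq0$ and $u\in\W^n$. Write $\bar z=z^{(n)}$, $\lambda=\lambda_n$, $\phi=\phi_n$, $A=\p^2_{xx}+g'(\bar z)$ and $\nu=\min\{1,p-1\}$. The function $g'$ is locally H\"older continuous of order $\nu$.

We have $\lambda>0$, because $\langle A\bar z,\bar z\rangle=(p-1)\int|\bar z|^{p+1}$. Also, $0$ is not an eigenvalue of $A$. Indeed, every solution of $Aw=0$ with $w(0)=0$ is a multiple of $2\kappa\bar z+x\bar z'$, which does not vanish at $x=1$. So $\bar z$ is hyperbolic, and by the stable manifold theorem \cite[Theorem 5.2.1]{H} the convergence $U^u(t)\to\bar z$ is exponentially fast. In particular $\varrho(t)=g'(U^u(t))-g'(\bar z)$ satisfies $\int_0^\infty\|\varrho\|\,dt<\infty$.

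The operators $e^{-\lambda t}e^{tA}$ are uniformly bounded on $X$ and converge strongly to $\langle\cdot,\phi\rangle\phi$. By comparison, the evolution operator $\Pi(t,s)$ of $\p^2_{xx}+g'(U^u)$ satisfies
\begin{equation}\label{Pi}
\|\Pi(t,s)\|\le Ce^{\lambda(t-s)},\qquad\Pi(t,s)\phi\ge ce^{\lambda(t-s)}\phi.
\end{equation}
Given $v\in X$ and $V\in\X$ with $\|V\|_*<\infty$, let $\zeta$ solve $\cL\zeta=g'(U^u)(\zeta+V)$, $\zeta(0)=v$. By \eqref{Pi}, $e^{-\lambda t}\zeta(t)$ is bounded. Duhamel's formula for $A$ and dominated convergence then show that $e^{-\lambda t}\zeta(t)\to\cN(v,V)\phi$ in $X$, where
$$
\cN(v,V)=\langle v,\phi\rangle+\int_0^\infty e^{-\lambda t}\langle\varrho\zeta+g'(U^u)V,\phi\rangle\,dt.
$$
This quantity is linear in $(v,V)$. Put $s_\ve=\lambda^{-1}\log(1/\ve)$.

\begin{lemma}\label{saddle}
The solutions $\Gamma_n^\pm$ in \eqref{Gamma} exist and are unique. Suppose that $\cN=\cN(v,V)\ne0$, and let $\Gamma(s)=\Gamma_n^{\sgn\cN}(s+\lambda^{-1}\log|\cN|)$. Then $U[u+\ve v,\ve V](s_\ve+s)\to\Gamma(s)$ for every $s$ at which $\Gamma$ is defined, and
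$$
T(u+\ve v,\ve V)-s_\ve\longrightarrow T_n^{\sgn\cN}-\lambda^{-1}\log|\cN|.
$$
\end{lemma}

\begin{proof}
Let $w$ be the difference of two solutions satisfying \eqref{Gamma} with the same sign. It solves a linear equation whose potential differs from $g'(\bar z)$ by $O(e^{\nu\lambda s})$. So $\|w(s)\|\le Ce^{\lambda(s-s')}\|w(s')\|$ for $s'<s$, and the right side tends to zero as $s'\to-\infty$. This proves uniqueness.

Let $Z_\ve=Z[u+\ve v,\ve V]$ and $w_\ve=Z_\ve-U^u-\ve\zeta$. By Taylor's formula and \eqref{Pi},
$$
\|w_\ve(t)\|\le C\int_0^te^{\lambda(t-t')}\|w_\ve+\ve(\zeta+V)\|^{1+\nu}\,dt',
$$
as long as the norm in the integrand is at most one. Also $\|\zeta(t)+V(t)\|\le Ce^{\lambda t}$. A continuity argument gives a number $s_0$, independent of $\ve$, such that $Z_\ve$ exists on $[0,s_\ve+s_0]$ and satisfies there
$$
\|w_\ve(t)\|\le C(\ve e^{\lambda t})^{1+\nu}.
$$
The functions $Z_\ve(s_\ve+\cdot)$ are thus uniformly bounded up to time $s_0$. By parabolic regularity they are relatively compact on compact subsets of $(-\infty,s_0]$, where also $\ve V(s_\ve+\cdot)\to0$. Each limit solves the deterministic equation and equals $\bar z+\cN e^{\lambda s}\phi+O(e^{(1+\nu)\lambda s})$.

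The case $u=\bar z$, $v=\pm\phi$, $V=0$, in which $\cN=\pm1$, proves the existence of $\Gamma_n^\pm$. In general, uniqueness identifies the limit as $\Gamma$. Finally, restart the equation at time $s_\ve+s_0$. Since $\ve\Theta_{s_\ve+s_0}V\to0$ in $\X$, stability and Corollary \ref{cont} give the remaining assertions.
\end{proof}

\begin{lemma}\label{branches}
The solutions $\Gamma_1^-$ and $\Gamma_{-1}^+$ are global and converge to $\0$. All the other $\Gamma_n^\pm$ explode.
\end{lemma}

\begin{proof}
Since $\Gamma_n^-=-\Gamma_{-n}^+$, it is enough to consider $\Gamma_n^+$. For $\theta>0$, $\Gamma_n^+(s+\lambda^{-1}\log\theta)$ is the limit of $U^{\bar z+\ve\theta\phi}(s_\ve+s)$, which increases with $\theta$. So $\Gamma_n^+$ is nondecreasing in time. If it is global, then by (F2) it converges to an equilibrium $w\ge\bar z$ with $w\ne\bar z$.

For $n=1$ there is no such $w$, by (F1). For $|n|\ge2$, comparing maxima shows that $w=z^{(j)}$ with $|j|\ge|n|$. Comparing minima then gives $|j|\le|n|$. So $w=-\bar z$, which is impossible because $\bar z$ changes sign.

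For $n=-1$ we have $-z\le-z+\ve\phi\le0$ for small $\ve$. Hence $-z\le\Gamma_{-1}^+\le0$. This solution is therefore global, and $w=\0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Set $\ell_u(v)=\cN(v,0)$ and $\mathcal G_u=\cN(\0,Y)$. The variable $\mathcal G_u$ is an almost sure limit of continuous linear functionals of $Y$, so it is centered Gaussian. By \eqref{split}, it is the sum of the independent variables $\cN(\0,Y')$ and $\xi\cN(\0,V_{f_0})$. For $v=\0$, $V=V_{f_0}$ and $t\ge1$, \eqref{Pi} gives
$$
\zeta(t)+V_{f_0}(t)=\int_0^1\Pi(t,s)f_0(s)\,ds\ge ce^{\lambda t}\phi.
$$
Hence $\cN(\0,V_{f_0})>0$ and $\mathcal G_u$ has positive variance. In particular $\cN\ne0$ almost surely, and Lemma \ref{saddle} gives the almost sure limit.

Let $\mathcal A$ be the event that this limit is infinite. By Lemma \ref{branches}, $\mathcal A=\{n\cN<0\}$ if $|n|=1$, and $\mathcal A$ is empty otherwise. Clearly $\limsup q_\ve(u+\ve v)\le P(\mathcal A)$. On $\mathcal A$ we have $\Gamma(s)\to\0$ as $s\to\infty$. So, by Lemma \ref{saddle} and Fatou's lemma,
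$$
\liminf_{s\to\infty}\ \liminf_{\ve\to0}P_{u+\ve v}\big(\tau_\ve>s_\ve+s,\ U^\ve(s_\ve+s)\in B_{r_0}\big)\ge P(\mathcal A).
$$
The Markov property and Lemma \ref{memory}(i) give $\liminf q_\ve(u+\ve v)\ge P(\mathcal A)$.
\end{proof}

\section{Appendix}

\subsection{Stability}
The following facts come from the contraction principle and Gronwall's inequality, as in the case $V=0$ treated in \cite{H,QS}. Suppose that $U[u,V]$ exists and is bounded by $M$ on $[0,t]$, with $t\le R$. There are $C,\eta>0$, depending only on $p$, $M$ and $R$, with the following property. If $\|u-v\|+\|V-V'\|_{[0,t]}\le\eta$, then $U[v,V']$ exists on $[0,t]$ and
$$
\|U[v,V']-U[u,V]\|_{[0,t]}\le C\big(\|u-v\|+\|V-V'\|_{[0,t]}\big).
$$
In particular $T$ is lower semicontinuous. Since $g$ is $C^1$, the solution on $[0,t]$ is a $C^1$ function of $(u,V)$, and its derivatives solve the linearized equation.

\subsection{Comparison principle}
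If $u\le v$ and $f\ge0$, then
$$
U[v,V+V_f](t)-U[u,V](t)\ge H_t(v-u)+V_f(t)\ge0
$$
as long as both solutions exist. Indeed, the difference $w$ solves $\cL w=Qw+f$ with a nonnegative, locally bounded potential $Q$. Consequently, a solution lying between two others exists as long as both of them do.

\subsection{Change of the initial datum}

\begin{lemma}\label{girsanov}
Let $t_0>0$, let $\bar g$ be globally Lipschitz, and let $\bar U^u$ solve \eqref{SPDE} with $\bar g$ in place of $g$. For $u,v\in X$ put $k(t)=(1-t/t_0)H_t(v-u)$. On $[0,t_0]$, the law of $\bar U^v$ has a density $D$ with respect to the law of $\bar U^u+k$, and
$$
ED^2\le\exp\big(C\|u-v\|_2^2/\ve^2\big),
$$
where $C$ depends only on $t_0$ and the Lipschitz constant. In particular, the laws of $\bar U^u(t_0)$ and $\bar U^v(t_0)$ are within $(ED^2-1)^{1/2}$ in total variation.
\end{lemma}

\begin{proof}
The process $\bar U^u+k$ starts at $v$. It solves the same equation with the additional adapted drift
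$$
-t_0^{-1}H_t(v-u)+\bar g(\bar U^u)-\bar g(\bar U^u+k),
$$
whose $L^2$ norm is at most $C\|u-v\|_2$ at all times. Girsanov's theorem \cite[Chapter 10]{DZ} gives the density and the bound on its second moment. The last assertion holds because $k(t_0)=\0$.
\end{proof}

\end{document}
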